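\documentclass[a4paper,11pt,headings=small,abstract]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\ep}{\varepsilon}
\renewcommand{\d}{\mathop{}\!\mathrm d}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\soft}{soft}
\allowdisplaybreaks

\title{Data-driven optimal stopping in several dimensions:\\ Minimax rates for the simple and the cumulative regret}
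\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimax theory of optimal stopping for diffusions with unknown drift has so far relied on the explicit solution of the scalar problem. We determine the minimax rates in every dimension $d$, for periodic drifts of H\"older smoothness $s$ and Lipschitz payoffs, without assuming reversibility or any regularity of the stopping region. Given a path of length $T$, the minimax simple regret is of order $T^{-1/2}$ for $d\le3$, even if only a sup-norm bound on the drift is known. It is of the same order up to logarithms for $d=4$, and of exact order $(\log T/T)^{(s+2)/(2s+d)}$ for $d\ge5$. If the agent learns during $K$ episodes, each observed only until it is stopped, then for $s\ge1$ the minimax cumulative regret is $\sqrt K\vee K^{(s+d)/(2s+d+2)}$ up to logarithms. From dimension three on, learning while stopping is therefore polynomially harder than pure exploration. The main tool is a stability inequality which bounds the loss from using a wrong model by the error in the stationary flux, measured in a norm of order $-2$.
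\end{abstract}

\noindent{\small\textit{2020 MSC:} Primary 93E35, 60G40; secondary 62M05, 62C20, 35R35\\
\textit{key words:} Optimal stopping, obstacle problem, reinforcement learning, minimax regret.}

\section{Introduction}\label{sec:intro}

A model-based learner knows the type of dynamics it faces but not their coefficients, and the basic statistical question is how much reward this ignorance must cost. For optimal stopping of a scalar diffusion, Christensen, Dexheimer and Strauch \cite{CDS}, building on \cite{CS}, showed that a path of length $T$ allows one to come within $T^{-1/2}$ of the optimum. They also proved that this order cannot be improved in general, and that it does improve under a margin condition.

Their analysis rests on two features of the real line: optimal rules are thresholds, and the value of a threshold is an explicit functional of the invariant density. Both are lost in dimension $d\ge2$. The stopping region is then the contact set of an obstacle problem. It may be very irregular, and a small change of the drift may alter it completely. In this paper, we find the minimax rates for this general problem.

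We consider the diffusion
\begin{equation}\label{eq:sde}
\d X_t=b(X_t)\d t+\d W_t
\end{equation}
on the torus $\T=\R^d/\mathbb Z^d$, a standard model in multivariate drift estimation (see \cite{NR}). For $s\ge0$ and $L>0$, the unknown drift belongs to
\[
\Sigma=\Sigma(s,L):=\{b\colon\T\to\R^d\text{ Lipschitz}:\ \|b\|_{\mathcal H^s}\le L\}.
\]
Here $\|\cdot\|_{\mathcal H^0}$ is the sup-norm. For $s>0$, $\|b\|_{\mathcal H^s}$ is the sum of the sup-norms of the derivatives of order at most $\lceil s\rceil-1$ and of the $(s+1-\lceil s\rceil)$-H\"older seminorms of the highest ones. For $s<1$ the Lipschitz constant is not restricted, so $s=0$ is the counterpart of the class used in \cite{CDS}. The drift need not be a gradient. We write $\rho_b$ for the invariant density, $\E_b$ for the expectation under the stationary law and $\E_b^x$ for the one with $X_0=x$.

The payoffs are known and lie in $\cG:=\{(f,g):\|f\|_\Lip\vee\|g\|_\Lip\le M\}$, where $\|\cdot\|_\Lip=\|\cdot\|_{\mathcal H^1}$. For a discount rate $r>0$, put
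\[
J_b(x,\tau):=\E_b^x\Big[\int_0^\tau\e^{-rt}f(X_t)\d t+\e^{-r\tau}g(X_\tau)\Big],\qquad V_b(x):=\sup_\tau J_b(x,\tau).
\]
The supremum is attained by $\tau_b:=\inf\{t\ge0:V_b(X_t)=g(X_t)\}$. We also treat the criterion of \cite{CDS}, the rate of return
\begin{equation}\label{eq:ratio}
\Phi_b(g,\tau):=\frac{\E_b^0[g(X_\tau)]}{\E_b^0[\tau]},\qquad\Phi_b(g):=\sup_{0<\E^0_b[\tau]<\infty}\Phi_b(g,\tau).
\end{equation}
For this criterion, $g$ belongs to $\cG_0:=\{g:\|g\|_\Lip\le M,\ g(0)\le-\gamma,\ \max g\ge\gamma\}$, with $\gamma>0$.

\paragraph*{The two learning problems}
In the \emph{pure exploration problem}, the agent observes a stationary path $(X_t)_{t\le T}$ and then chooses a possibly randomised stopping time $\tilde\tau$ for a fresh copy of the process. The \emph{simple regret} is $V_b(x)-J_b(x,\tilde\tau)$, where $J_b$ is evaluated given the data. In the \emph{episodic problem}, there is no training path. The agent solves the stopping problem $K$ times and sees the process only while it runs. The \emph{cumulative regret} is the total expected loss.

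Earlier nonparametric results on these two questions are mostly one-dimensional. Besides \cite{CDS,CS}, we mention \cite{CST} on reflection problems and \cite{AT}, where logarithmic minimax regret is obtained for a parking problem. In several dimensions, the closest work is \cite{CHT}. It treats reflection of a reversible diffusion, where the cost of a domain is again an explicit functional of the invariant density. Learning algorithms for entropy-regularised stopping are developed in \cite{DFX}, and \cite{BHX} proves fast rates for discretised controlled diffusions with a parametric drift. To our knowledge, no minimax rate was known for stopping a multivariate diffusion with nonparametric drift.

\paragraph*{Main findings}
We show that the minimax simple regret is governed by
\begin{equation}\label{eq:rate}
\psi_T:=\begin{cases}T^{-1/2},&d\le3,\\ (\log T)^{3/2}\,T^{-1/2},&d=4,\\ (\log T/T)^{\frac{s+2}{2s+d}},&d\ge5,\end{cases}
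\end{equation}
for every $s\ge0$ and for both criteria. One estimated model attains this rate for all payoffs and initial states at once (Theorem \ref{thm:upper} and Corollary \ref{cor:ratio}). A matching lower bound holds already for one fixed smooth payoff and one fixed initial state (Theorem \ref{thm:lower}). Only for $d=4$ do the two bounds differ, by a factor $\log T$.

For comparison, a bound through the sup-norm error of a drift estimator gives $(\log T/T)^{s/(2s+d)}$, which is void for $s=0$. The sup-norm rate for the invariant density, which drives the analysis in \cite{CHT}, is $(\log T/T)^{(s+1)/(2s+d)}$ for $d\ge3$ (see \cite{DR,St}). Optimal stopping can thus be learned faster than either of these objects. The reason is the inequality
\begin{equation}\label{eq:introstab}
\sup_x\big(V_b(x)-J_b(x,\tau_{b'})\big)\le C\,\|b\rho_b-b'\rho_{b'}\|_{B^{-2}_{\infty,1}},
\end{equation}
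whose constant depends on the drifts only through their sup-norms (Theorem \ref{thm:stab}). Unlike perturbation results for the free boundary itself, such as \cite{SS,BLe}, it needs no non-degeneracy or regularity assumption.

For the episodic problem and $s\ge1$, we prove that the minimax cumulative regret is, up to logarithmic factors,
\begin{equation}\label{eq:cumrate}
K\ep_K,\qquad\text{where}\quad\ep_K:=K^{-1/2}\vee K^{-\frac{s+2}{2s+d+2}}
\end{equation}
(Theorems \ref{thm:cumupper} and \ref{thm:cumlower}). The cumulative lower bound in \cite{CDS} is the horizon times the simple regret. That paper asks for strategies without separate exploration periods, and it recalls from the bandit literature \cite{BMS} that the two objectives may call for different methods. Our strategy has no exploration periods. By \eqref{eq:rate} and \eqref{eq:cumrate}, the horizon times the simple regret is attainable up to logarithms if $d\le2$, and it is out of reach by a polynomial factor if $d\ge3$.

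\paragraph*{Outline of the paper}
Section \ref{sec:upper} proves \eqref{eq:introstab} and the upper bounds on the simple regret, and Section \ref{sec:lower} gives the corresponding lower bounds. Section \ref{sec:cum} treats the cumulative regret. Section \ref{sec:fin} discusses the scope of the results. Several auxiliary statements are proved in Appendix \ref{app}.

\section{Upper bounds on the simple regret}\label{sec:upper}

Throughout, $c,C>0$ denote constants that depend only on $d,s,L,M,r,\gamma$ and may change from line to line. Let $\cL_b:=\frac12\Delta+b\cdot\nabla$, and call $F_b:=b\rho_b$ the \emph{flux}. The operator $\Delta^{-1}$ inverts $\Delta$ on functions of mean zero and annihilates constants.

Fix a smooth even function $\chi_*$ with $\chi_*(\xi)=1$ for $|\xi|\le1$ and $\chi_*(\xi)=0$ for $|\xi|\ge2$. Let $P_{\le j}$ be the Fourier multiplier with symbol $\chi_*(2^{-j}\xi)$, $\xi\in\mathbb Z^d$, and put $P_0:=P_{\le0}$ and $P_j:=P_{\le j}-P_{\le j-1}$. The norms of $B^t_{p,\infty}$ and $B^{-t}_{\infty,1}$ are abbreviated as
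\[
\|u\|_{B^t_p}:=\sup_{j\ge0}2^{jt}\|P_ju\|_p,\qquad\|u\|_{-t}:=\sum_{j\ge0}2^{-jt}\|P_ju\|_\infty.
\]
We use the following standard facts (see \cite[Chapter 2]{BCD}). The space $\mathcal H^s$ embeds into $B^s_\infty$. For $1\le p\le\infty$, Bernstein's inequalities give $\|\nabla P_ju\|_p\le C2^j\|P_ju\|_p$ and $\|\Delta^{-1}P_ju\|_p\le C4^{-j}\|P_ju\|_p$. Bony's decomposition gives
\begin{equation}\label{eq:prod}
\|au\|_{B^t_p}\le C_t\|a\|_{B^t_\infty}\|u\|_{B^t_p},\qquad t>0.
\end{equation}

\subsection{Stability of optimal stopping under perturbations of the drift}\label{sec:stab}

In this subsection we also allow the \emph{undiscounted case}, by which we mean $r=0$ and $f\equiv-\Phi$ for some $\Phi\in[c,C]$, with stopping times of finite mean. In both cases we take the following from the classical theory \cite{BL,PS}. The time $\tau_b$ is optimal. The distribution $rV_b-f-\cL_bV_b$ is a non-negative measure. This measure vanishes on the open set $\{V_b>g\}$, where $V_b$ is twice continuously differentiable. The next lemma collects some routine uniform bounds and is proved in Appendix \ref{app}.

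\begin{lemma}\label{lem:basic}
Let $b,b'\in\Sigma$.
\begin{enumerate}
\item[(a)] The transition density at time $1$ and $\rho_b$ take values in $[c,C]$. The density $\rho_b$ is continuously differentiable, $\rho_b=1+2\Delta^{-1}\dv F_b$, and $\|\nabla\rho_b\|_p\le C_p$ for all $p<\infty$. Moreover, $\|F_b\|_{B^s_\infty}+\|\rho_b\|_{B^{s+1}_\infty}\le C$.
\item[(b)] $\|V_b\|_\Lip\le C$. In the undiscounted case, $\sup_x\E_b^x[\tau_{b'}]\le C$.
\end{enumerate}
\end{lemma}

For stopping times $\sigma\le\tau$, define the \emph{occupation density} $w$ of $[\sigma,\tau]$ under $\P_b^x$ and the weight $\pi$ by
\[
\int\varphi w=\E_b^x\Big[\int_\sigma^\tau\e^{-rt}\varphi(X_t)\d t\Big],\qquad\pi:=\E_b^x\big[\e^{-r\sigma}\1_{\{\sigma<\tau\}}\big].
\]
If $r>0$, then $\|w\|_1\le\pi/r$. Our starting point is that $w/\rho_b$ has two derivatives in an $L^1$ sense, however the stopping times are chosen.

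\begin{lemma}\label{lem:occ}
The function $v:=w/\rho_b$ satisfies $\|v\|_1+\|\nabla v\|_1+\|\Delta v\|_{\mathrm{TV}}\le C(\pi+\|w\|_1)$. In particular, $\|v\|_{B^2_1}\le C(\pi+\|w\|_1)$.
\end{lemma}

\begin{proof}
Write $A=\pi+\|w\|_1$ and $\rho=\rho_b$. By Dynkin's formula, $\frac12\Delta w-\dv(bw)=\nu$, where
\[
\int\varphi\d\nu=\E_b^x\big[\big(\e^{-r\tau}\varphi(X_\tau)-\e^{-r\sigma}\varphi(X_\sigma)\big)\1_{\{\sigma<\tau\}}\big]+r\int\varphi w .
\]
Thus $\|\nu\|_{\mathrm{TV}}\le CA$ and $w=\int w+2\Delta^{-1}(\nu+\dv(bw))$. The kernels of $\Delta^{-1}$ and $\nabla\Delta^{-1}$ lie in $L^q$ for $q=2d/(2d-1)$, so $\|w\|_q\le CA$. The Calder\'on--Zygmund inequality then gives $\|\nabla w\|_q\le CA$. By Lemma \ref{lem:basic}(a) and H\"older's inequality, $\|\nabla v\|_{q_1}\le CA$ for $q_1=(1+q)/2>1$.

The field $\mathcal J=b\rho-\frac12\nabla\rho$ is divergence-free, and $\nu=\dv(\frac12\rho\nabla v-v\mathcal J)$. Testing this identity with $\varphi/\rho$, for smooth $\varphi$, yields
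\[
\tfrac12\Delta v=\nu/\rho+(b-\nabla\log\rho)\cdot\nabla v.
\]
By H\"older's inequality, the right-hand side has total variation at most $CA$.
\end{proof}

The effect of a drift error on the payoff is its integral against $w\nabla V_{b'}$. This product is in general much rougher than $v$, for two reasons. First, $\nabla V_{b'}$ may jump inside the stopping region and at its boundary. A stopping time that runs through such places, however, pays a penalty $S$, and this penalty controls the jumps. Second, $\nabla V_{b'}$ inherits oscillations from $b'$. These reduce to a commutator once the error is expressed in terms of the flux.

\begin{proposition}\label{prop:key}
Let $b,b'\in\Sigma$ and $V=V_{b'}$. Let $w$ be the occupation density of $[0,\tau]$ under $\P_b^x$, and suppose that $\|w\|_1\le C$. Put $v=w/\rho_b$ and
\[
I:=\int w\,(b-b')\cdot\nabla V,\qquad\Theta:=v\nabla V+2\nabla\Delta^{-1}(v\,b'\cdot\nabla V).
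\]
Then there is a number $S\ge0$ such that:
\begin{enumerate}
\item[(a)] $J_b(x,\tau)\le V(x)+I-S$, and for $\tau=\tau_{b'}$ equality holds with $S=0$;
\item[(b)] $I=\int(F_b-F_{b'})\cdot\Theta$;
\item[(c)] $\|P_j\Theta\|_1\le C(4^{-j}+2^{-j}S)$ for all $j\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mu=rV-f-\cL_{b'}V\ge0$, $G_0=b'\cdot\nabla V$, $G_1=f-rV$ and $G=G_0+G_1$. Then
\begin{equation}\label{eq:poisson}
\tfrac12\Delta V=-\mu-G,\qquad\|G_0\|_\infty+\|G_1\|_\Lip\le C.
\end{equation}
Let $\omega_j$ be the periodisation of the probability density on $\R^d$ proportional to $(1+|2^jy|^2)^{-(d+2)/2}$. It is smooth and even, its first absolute moment is at most $C2^{-j}$, and $\omega_j*\omega_j\le C\omega_j$. For $\varphi\in C_c^\infty(\R^d)$, the kernel with symbol $\varphi(2^{-j}\xi)$ is bounded in modulus by $C_\varphi\omega_j$.

(a) Apply Dynkin's formula under $\P_b^x$ to $\omega_n*V$, use \eqref{eq:poisson}, and let $n\to\infty$. All terms not involving $\mu$ converge, because $w\in L^1$ while $G$ and $\nabla V$ are bounded. Hence
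\[
S:=\lim_{n\to\infty}\int w\,(\omega_n*\mu)=V(x)+I-\int wf-\E_b^x[\e^{-r\tau}V(X_\tau)]
\]
exists and is non-negative. Since $V\ge g$, the inequality follows. Now let $\tau=\tau_{b'}$. On $\{V>g\}$ we have $(\cL_b-r)V=(b-b')\cdot\nabla V-f$, which is bounded. It\^o's formula, localised in this open set, gives $S=0$. Equality holds because $V(X_\tau)=g(X_\tau)$ on $\{\tau<\infty\}$.

(b) We have $\rho_b(b-b')=F_b-F_{b'}-(\rho_b-\rho_{b'})b'$ and $\rho_b-\rho_{b'}=2\Delta^{-1}\dv(F_b-F_{b'})$. The adjoint of $\Delta^{-1}\dv$ is $-\nabla\Delta^{-1}$, which gives the claim.

(c) For $n\ge j$, \eqref{eq:poisson} gives
\[
\int v\,\big((\omega_j-\omega_n)*\mu\big)=-\frac12\int\big((\omega_j-\omega_n)*V\big)\d(\Delta v)-\int G\,\big((\omega_j-\omega_n)*v\big).
\]
Both terms are at most $C2^{-j}$ in modulus, by Lemma \ref{lem:occ} and the Lipschitz bound on $V$. Since $0\le v\le Cw$, letting $n\to\infty$ yields
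\begin{equation}\label{eq:slack}
\int v\,(\omega_j*\mu)\le C(S+2^{-j}).
\end{equation}

The linear map $v\mapsto\Theta$ is bounded on $L^1$, so we may assume $j\ge4$. Let $a=P_{\le j-3}v$. By Lemma \ref{lem:occ}, $\|v-a\|_1\le C4^{-j}$. It therefore suffices to bound $P_j\Theta_a$, where $\Theta_a$ is defined like $\Theta$ with $a$ in place of $v$. Note that $|a|\le C\omega_j*v$ and $\|\nabla a\|_1\le C$.

Choose $\varphi\in C_c^\infty(\R^d\setminus\{0\})$ equal to $1$ on $\{\frac14\le|\xi|\le4\}$. Let $k_j$ be the kernel whose symbol is that of $2\nabla\Delta^{-1}$ multiplied by $\varphi(2^{-j}\xi)$. Then $\int k_j=0$ and $|k_j|\le C2^{-j}\omega_j$. The spectrum of $a$ lies in $\{|\xi|\le2^{j-2}\}$, and $\nabla V=-2\nabla\Delta^{-1}(\mu+G)$. Therefore
\[
P_j\Theta_a=P_j\Big(-a\,(k_j*\mu)-a\,(k_j*G_1)+\big[k_j*(aG_0)-a\,(k_j*G_0)\big]\Big).
\]
We bound the three terms in $L^1$. By \eqref{eq:slack}, the first is at most
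\[
C2^{-j}\int v\,(\omega_j*\omega_j*\mu)\le C2^{-j}(S+2^{-j}).
\]
The second is at most $C4^{-j}$, because $\int k_j=0$ and $G_1$ is Lipschitz. The third is at most
\[
\|G_0\|_\infty\int|k_j(y)|\,\|a(\cdot-y)-a\|_1\d y\le C4^{-j}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:stab}
For all $b,b'\in\Sigma(0,L)$ and $x\in\T$,
\[
V_b(x)-C\|F_b-F_{b'}\|_{-2}\ \le\ V_{b'}(x)\ \le\ J_b(x,\tau_{b'})+C\|F_b-F_{b'}\|_{-2}.
\]
In particular, \eqref{eq:introstab} holds, uniformly in $(f,g)\in\cG$.
\end{theorem}

\begin{proof}
Let $\delta=\|F_b-F_{b'}\|_{-2}$. Since the fluxes are bounded, $\|F_b-F_{b'}\|_{-1}\le2^n\delta+C2^{-n}$ for every $n\ge0$, and hence $\|F_b-F_{b'}\|_{-1}\le C\sqrt\delta$. Proposition \ref{prop:key} applies to both $\tau_b$ and $\tau_{b'}$; in the undiscounted case, use Lemma \ref{lem:basic}(b). Parts (b) and (c) give
\[
|I|\le\sum_{|i-j|\le1}\|P_j(F_b-F_{b'})\|_\infty\|P_i\Theta\|_1\le C\delta+C\sqrt\delta\,S.
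\]
For $\tau=\tau_{b'}$ we have $S=0$, and part (a) gives the second inequality. For $\tau=\tau_b$ and $\delta\le c$ we have $I-S\le C\delta$, which gives the first. For $\delta>c$, the first inequality follows from the boundedness of the value functions.
\end{proof}

\subsection{Finite-sample analysis of the plug-in rule}

Let $T\ge3$, and define $n$ by $2^n\le(T/\log T)^{1/(2s+d)}<2^{n+1}$. With $\mathcal K_n$ denoting the kernel of $P_{\le n}$, we estimate the flux by
\[
\widehat F_T(y):=\frac1T\int_0^T\mathcal K_n(y-X_t)\d X_t .
\]
We then choose $\widehat b_T\in\Sigma$ such that
\[
\|F_{\widehat b_T}-\widehat F_T\|_{-2}\le\inf_{b'\in\Sigma}\|F_{b'}-\widehat F_T\|_{-2}+T^{-1},
\]
and we stop at $\widehat\tau_T:=\tau_{\widehat b_T}$. The choice can be made measurably, since the set of fluxes is separable. The model $\widehat b_T$ does not depend on the payoff, in the spirit of the plug-in property of \cite{BR}. Weak Besov norms were used for inference on periodic drifts in \cite{NR}.

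We need a Bernstein-type bound. Its proof in Appendix \ref{app} follows the Feynman--Kac method of \cite{Wu,Le}.

\begin{lemma}\label{lem:mgf}
Let $b\in\Sigma$, let $\varphi\colon\T\to\R^d$ be Lipschitz with $\|\varphi\|_\infty\le c$, and put $Y=\int_0^T\varphi(X_t)\cdot\d X_t$. Then $\E_b[Y]=T\int\varphi\cdot F_b$ and $\E_b[\e^{Y-\E_b[Y]}]\le\exp(CT\|\varphi\|_2^2)$.
\end{lemma}

\begin{theorem}\label{thm:upper}
Let $d\ge1$, $s\ge0$, $b\in\Sigma$, $T\ge3$ and $z\ge1$. With $\P_b$-probability at least $1-\e^{-z}$,
\[
V_b(x)-J_b(x,\widehat\tau_T)\le Cz\,\psi_T\qquad\text{for all }x\in\T\text{ and all }(f,g)\in\cG.
\]
In particular, the expected simple regret is at most $C\psi_T$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:stab} and the choice of $\widehat b_T$, it suffices to show that
\begin{equation}\label{eq:flux}
\P_b\big(\|\widehat F_T-F_b\|_{-2}>Cz\psi_T\big)\le\e^{-z}.
\end{equation}
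The mean of $\widehat F_T$ is $P_{\le n}F_b$. By Lemma \ref{lem:basic}(a), the bias satisfies $\|F_b-P_{\le n}F_b\|_{-2}\le C2^{-n(s+2)}\le C\psi_T$.

The stochastic part $E_j=P_j(\widehat F_T-P_{\le n}F_b)$ vanishes for $j>n+1$. We have $\|P_j\mathcal K_n\|_\infty+\|P_j\mathcal K_n\|_2^2\le C2^{jd}$. Lemma \ref{lem:mgf} and Chernoff's bound therefore give, for each $y\in\T$ and $u>0$,
\[
\P_b\Big(|E_j(y)|>C\big(\sqrt{u2^{jd}/T}+u2^{jd}/T\big)\Big)\le2d\,\e^{-u}.
\]
By Bernstein's inequality, $\|E_j\|_\infty$ is at most twice the maximum of $|E_j|$ over a grid of $C2^{jd}$ points. Take $u=C(j+z)$ and a union bound over the grids and over $j$. Since $(j+1)2^{jd}\le CT$ for $j\le n+1$, we obtain, with probability at least $1-\e^{-z}$,
\[
\sum_j4^{-j}\|E_j\|_\infty\le\frac{Cz}{\sqrt T}\sum_{j\le n+1}\sqrt{j+1}\;2^{j(d/2-2)}\le Cz\psi_T.\qedhere
\]
\end{proof}

For $d\le4$ the rate does not depend on $s$. The procedure for $s=0$ may then be used for every $s$, so no knowledge of the smoothness is required.

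\begin{corollary}\label{cor:ratio}
For $g\in\cG_0$, let $\widehat\tau_T$ be the time $\tau_{\widehat b_T}$ of the undiscounted problem with $f\equiv-\Phi_{\widehat b_T}(g)$. Under the assumptions of Theorem \ref{thm:upper}, with $\P_b$-probability at least $1-\e^{-z}$,
\[
\Phi_b(g)-\Phi_b(g,\widehat\tau_T)\le Cz\,\psi_T\qquad\text{for all }g\in\cG_0.
\]
\end{corollary}

\begin{proof}
Mollification gives a smooth $\bar g\ge g$ with $\bar g(0)\le-\gamma/2$ and $|\cL_b\bar g|\le C$. Thus
\begin{equation}\label{eq:mintime}
\E_b^0[g(X_\tau)]\le-\gamma/2+C\,\E_b^0[\tau],
\end{equation}
and $\Phi_b(g)\le C$. Stopping on a ball of radius $c$ on which $g\ge\gamma/2$ shows that $\Phi_b(g)\ge c$, by Lemma \ref{lem:basic}(a). The same bounds hold for $b'=\widehat b_T$ and $\Phi'=\Phi_{b'}(g)$, so we are in the undiscounted case of Section \ref{sec:stab}.

The definition of $\Phi'$ implies $V_{b'}(0)=0\ge g(0)+\gamma$. Hence $\{V_{b'}>g\}$ contains a ball of radius $c$ around $0$, and $\E_b^0[\tau_{b'}]\ge c$. With $\delta=\|F_b-F_{b'}\|_{-2}$, Theorem \ref{thm:stab} states that
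\[
\sup_\tau\E_b^0[g(X_\tau)-\Phi'\tau]\le C\delta,\qquad\E_b^0[g(X_{\tau_{b'}})-\Phi'\tau_{b'}]\ge-C\delta.
\]
By \eqref{eq:mintime}, every $\tau$ with positive expected payoff has mean at least $c$. Dividing by the means gives $\Phi_b(g)\le\Phi'+C\delta$ and $\Phi_b(g,\tau_{b'})\ge\Phi'-C\delta$. Now apply \eqref{eq:flux}.
\end{proof}

\section{Lower bounds for the simple regret}\label{sec:lower}

Our hypotheses turn an unknown drift of smoothness $s$ into an unknown payoff of smoothness $s+2$. The device is related to Zvonkin's removal of the drift \cite{Zv}.

Let $U$ be a smooth periodic function of $x_1$ with $U(x)=x_1^2$ for $|x_1|\le1/3$ and $\frac12\Delta U\le1$ everywhere. It is obtained by mollifying the periodic extension of $x_1^2$ from $[-\frac12,\frac12]$ and subtracting a constant. For dyadic $h\le1/32$, divide $D=[\frac18,\frac14]^d$ into $N=(8h)^{-d}$ cubes $Q_i$ with side $h$ and centres $z_i$.

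Fix $\chi\in C_c^\infty((-\frac12,\frac12)^d)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac14,\frac14]^d$, and put $\chi_i=\chi((\cdot-z_i)/h)$. We call $z_i+[-\frac h4,\frac h4]^d$ the \emph{plateau} of $Q_i$. For $\alpha\in\R$ and $\theta\in\{0,1\}^N$, define
\[
\Psi_\theta:=\alpha\sum_i\theta_i\chi_i,\qquad b_\theta:=\frac{(\frac12\Delta-r)\Psi_\theta}{\partial_1U-\partial_1\Psi_\theta}\,e_1\ \text{ on }D,\qquad b_\theta:=0\ \text{ off }D.
\]
A cube and its plateau are \emph{active} if $\theta_i=1$. We use the subscript $\theta$ in place of $b_\theta$.

\begin{lemma}\label{lem:hyp}
Let $r\ge0$. There is $a_0>0$ such that the following holds whenever $|\alpha|\le a_0h^{s+2}$.
\begin{enumerate}
\item[(a)] $b_\theta\in\Sigma$, and $b_\theta=\sum_i\theta_ib_i$ with smooth $b_i$ supported in the interior of $Q_i$ and $\|b_i\|_\infty\le C|\alpha|h^{-2}$.
\item[(b)] $(\cL_\theta-r)(U-\Psi_\theta)=(\frac12\Delta-r)U$. If $r>0$, $g=U$ and $f=rU-\frac12\Delta U-\kappa$ for a constant $\kappa$, then
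\begin{equation}\label{eq:transfer}
J_\theta(x,\tau)=U(x)-\Psi_\theta(x)+\E_\theta^x\Big[\e^{-r\tau}\Psi_\theta(X_\tau)-\kappa\int_0^\tau\e^{-rt}\d t\Big].
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
On $D$ we have $\partial_1U\ge1/4$, so the denominator is at least $1/8$ for small $a_0$. The derivatives of $b_\theta$ of order $k$ are then bounded by $C_k|\alpha|h^{-2-k}$, which gives (a). The first identity in (b) is the definition of $b_\theta$. The second is Dynkin's formula for $U-\Psi_\theta$.
\end{proof}

Multiplying the payoffs by a fixed small constant places them in $\cG$ and multiplies all regrets by that constant. We ignore this factor in the proofs.

\begin{theorem}\label{thm:lower}
Let $d\ge1$ and $s\ge0$. There is a smooth pair $(f,g)\in\cG$, independent of $T$, such that for large $T$
\[
\inf_{\tilde\tau}\sup_{b\in\Sigma}\E_b\big[V_b(0)-J_b(0,\tilde\tau)\big]\ge c\,\Big(T^{-1/2}\vee\Big(\frac{\log T}T\Big)^{\frac{s+2}{2s+d}}\Big),
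\]
where the infimum is over all data-driven stopping times. If $\gamma/M$ is small enough, the same bound holds for $\Phi_b(g)-\Phi_b(g,\tilde\tau)$ with a fixed smooth $g\in\cG_0$.
\end{theorem}

\begin{proof}
Take $\alpha>0$ and $\kappa=0$, and let the $\theta_i$ be independent Bernoulli variables with mean $h$. We write $\P$ and $\E$ for the joint law of $\theta$ and the paths. By \eqref{eq:transfer}, the task is to stop in an active cube.

\emph{Step 1: an informed agent succeeds.} Let $\sigma$ be the first time at which $X$ hits an active plateau or $\{|x_1|=1/3\}$. Let $p_\theta$ be the $\P_\theta^0$-probability that $\sigma\le2$ and $X_\sigma$ lies on an active plateau. We claim that $\E[p_\theta]\ge c$, uniformly in $h$ and $\alpha$.

With probability at least $c$, the driving Brownian motion stays in $\{|x_1|<1/3\}$ during $[0,1]$ and visits the cube concentric with $D$ of half its side. It then meets at least $1/(32h)$ of the cubes $Q_i$. It is independent of $\theta$, so one of these is active with conditional probability at least $1-\e^{-1/32}$. The process $X$ coincides with the Brownian motion until it first meets an active cube. From that point, it reaches the plateau within time $h^2$, moving at most $2h$ in each coordinate, with probability at least $c$. This follows from Brownian scaling and Girsanov's theorem, and it proves the claim. In particular,
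\[
\E[V_\theta(0)]\ge\e^{-2r}\alpha\,\E[p_\theta]\ge c\alpha.
\]

\emph{Step 2: a learner does not.} Let $X'$ be the fresh path started at $0$, and let $\pi_i$ be the posterior probability of $\{\theta_i=1\}$ given $(X_t,X_t')_{t\le T}$. Since the $b_i$ have disjoint supports, the likelihood is $\rho_\theta(X_0)\prod_i\Lambda_i^{\theta_i}$, where
\[
\log\Lambda_i=\sum_{Y\in\{X,X'\}}\Big(\int_0^Tb_i(Y_t)\cdot\d Y_t-\frac12\int_0^T|b_i(Y_t)|^2\d t\Big).
\]
As $c\le\rho_\theta\le C$, Bayes' formula gives $\pi_i\le Ch\Lambda_i$.

For small $a_0$, Lemma \ref{lem:mgf} applies to $2d\,b_i$ and $4d\,b_i$ and yields $\E[\Lambda_i^{2d}]\le C\exp(CT\|b_i\|_2^2)$. For the non-stationary path $X'$, we split the integral at time $1$ by the Cauchy--Schwarz inequality and use that $X_1'$ has a density bounded by $C\rho_\theta$. Now $\|b_i\|_2^2\le C\alpha^2h^{d-4}$. Suppose that
\begin{equation}\label{eq:cond}
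\alpha\le a_0h^{s+2}\qquad\text{and}\qquad T\alpha^2h^{d-4}\le a_0\log(1/h).
\end{equation}
Then, after decreasing $a_0$ if necessary,
\[
\E\Big[\max_i\pi_i\Big]\le Ch\Big(\sum_i\E[\Lambda_i^{2d}]\Big)^{1/(2d)}\le Ch^{1/2-Ca_0}\le Ch^{1/4}.
\]
Conditioning on the two paths and the agent's randomisation, we obtain
\begin{equation}\label{eq:blind}
\E\big[\Psi_\theta(X'_{\tilde\tau})\1_{\{\tilde\tau\le T\}}\big]\le C\alpha h^{1/4}.
\end{equation}

\emph{Step 3: conclusion.} By \eqref{eq:transfer} and \eqref{eq:blind}, $\E[J_\theta(0,\tilde\tau)]\le\alpha(Ch^{1/4}+\e^{-rT})$. For $h$ at most a small dyadic constant $h_0$ and large $T$, the Bayes regret is therefore at least $c\alpha$. Condition \eqref{eq:cond} holds for $h=h_0$ and $\alpha=cT^{-1/2}$. It also holds for $h\asymp(\log T/T)^{1/(2s+d)}$ and $\alpha=ch^{s+2}$. This proves the first assertion.

For the rate of return, use the hypotheses with $r=0$. Let $g=U-\chi_0$, where $\chi_0\ge0$ is smooth, supported in $\{|x|\le1/16\}$ and positive at $0$. By Lemma \ref{lem:hyp}(b),
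\[
\E_\theta^0[g(X_\tau)]\le\E_\theta^0[\tau]+\E_\theta^0[\Psi_\theta(X_\tau)],
\]
with equality for $\tau=\sigma$. As $\E_\theta^0[\sigma]\le C$, we get $\Phi_\theta(g)\ge1+c\alpha p_\theta$. If $\Phi_\theta(g,\tau)>1$, then $c\le\E_\theta^0[\tau]\le C$, by \eqref{eq:mintime} and the boundedness of $g$. Markov's inequality thus gives, for every $\tau$,
\[
\Phi_\theta(g,\tau)\le1+C\,\E_\theta^0\big[\Psi_\theta(X_\tau)\1_{\{\tau\le T\}}\big]+C\alpha/T.
\]
We conclude with Step 1 and \eqref{eq:blind} as before.
\end{proof}

\section{Minimax rates for the cumulative regret}\label{sec:cum}

Let $r>0$ and $(f,g)\in\cG$. At the beginning of episode $k\in\{1,\dots,K\}$, an initial state $x_k$ is revealed, which may depend on the past in any way. The agent chooses a stopping time $\tau_k$. A fresh copy $X^k$ of \eqref{eq:sde} is started at $x_k$ and observed until $\tau_k\wedge\zeta_k$, where $\zeta_k$ is an independent exponential lifetime with rate $r$. The running payoff $f$ accrues until that time, and $g(X^k_{\tau_k})$ is paid if $\tau_k<\zeta_k$. Given the past, the expected payoff is $J_b(x_k,\tau_k)$, so the cumulative regret is
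\[
\mathcal R_K:=\E\Big[\sum_{k=1}^K\big(V_b(x_k)-J_b(x_k,\tau_k)\big)\Big].
\]

\subsection{Upper bound on the cumulative regret}

Let $s\ge1$. The data now cover the state space unevenly, and the flux can no longer be estimated globally. We follow the principle of optimism \cite{JOA}. Pointwise confidence bands for $b$ would ignore the cancellations behind Theorem \ref{thm:stab}. We therefore test residuals on cubes of all sizes, as in multiresolution regression \cite{DK}.

Put $\lambda=\log K$ and $\ep=\ep_K$, and let $h$ be dyadic with $h\le\ep^{1/(s+2)}<2h$. We assume that $K$ is large. The definition of $\ep$ gives
\begin{equation}\label{eq:balance}
h^{s+2}\le\ep,\qquad h^{-s-d}\le CK\ep,\qquad H^{2-d}\le CK\ep^2\quad\text{for all }H\in[h,1].
\end{equation}
For $H\in\{h,2h,\dots,1/4\}$, let $\cD_H$ be the partition of $\T$ into dyadic cubes of side $H$. The letter $R$ denotes any of these cubes, $H$ its side, and $R^*$ the concentric cube of side $3H$. The cubes of $\cD_h$ are called \emph{cells} and denoted by $Q$.

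Let $\Pi$ be the $L^2$-projection onto the functions that are polynomials of degree at most $m=2\vee\lceil s\rceil$ on each cell. There are $\beta=C_0h^s$ and $C_1$ such that, for all $b,b'\in\Sigma$, the components of $b-\Pi b$ are bounded by $\beta$ and those of $\Pi(b-b')$ by $C_1$. Put $\soft(y):=\operatorname{sgn}(y)(|y|-2\beta)_+$. With $p$ and $a$ ranging over polynomials, define
\begin{align*}
\cQ_R&:=\{\1_R\,p/a:\ \deg p\le2,\ \deg a\le2,\ |p|\le1\le a\le9\text{ on }R\},\\
\cP_Q&:=\{\1_Q\,p:\ \deg p\le m,\ |p|\le C_1\text{ on }Q\},\qquad\cS_Q:=\{\soft(p):p\in\cP_Q\}.
\end{align*}
Fix $K^{-2}$-nets $\cQ_R^0\subseteq\cQ_R$ and $\cS_Q^0\subseteq\cS_Q$ for the sup-norm, each with at most $K^C$ elements.

Before episode $k$, the agent knows the counts $n_k(A):=\#\{l<k:x_l\in A\}$, as well as the occupation times and residuals
\[
\ell_k(\varphi):=\sum_{l<k}\int_0^{\tau_l\wedge\zeta_l}\varphi(X_t^l)\d t,\qquad Z_k(\varphi,b'):=\sum_{l<k}\int_0^{\tau_l\wedge\zeta_l}\varphi(X_t^l)\big(\d X_t^l-\Pi b'(X_t^l)\d t\big).
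\]
We identify sets with their indicators. Call $b'\in\Sigma$ \emph{plausible} in episode $k$ if every component $Z_k^i$ satisfies, for all $R$ and $Q$,
\begin{align}
|Z_k^i(q,b')|&\le\lambda^3\ep\big(H^{-2}\ell_k(R^*)+n_k(R^*)+K|R|\big),&&q\in\cQ_R^0,\label{eq:T1}\\
|Z_k^i(\varphi,b')|&\le\beta\,\ell_k(|\varphi|)+\tfrac14\ell_k(\varphi^2)+\lambda^2,&&\varphi\in\cS_Q^0.\label{eq:T2}
\end{align}
The \emph{optimistic strategy} selects a plausible $b_k$ that maximises $V_{b_k}(x_k)$ and uses $\tau_k=\tau_{b_k}$. If no drift is plausible, it takes $b_k=0$. The plausible set is compact in the sup-norm, and $b'\mapsto V_{b'}(x)$ is continuous by Proposition \ref{prop:key}(a), so a measurable maximiser exists.

For the analysis, write $u(A)=\int_Au$ and
\[
\osc_R(u):=\min_{a\text{ affine}}\int_{R^*}|u-a|.
\]
The results of Section \ref{sec:stab} enter through the following lemma.

\begin{lemma}\label{lem:osc}
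Let $s\ge1$, let $b,b'\in\Sigma$, and let $w$ be the occupation density of $[\sigma,\tau]$ under $\P_b^x$. Then $\sum_{R\in\cD_H}\osc_R(w)\le C\pi\lambda H^2$. If $[\sigma,\tau]=[0,\tau_{b'}]$, then also $\sum_{R\in\cD_H}\osc_R(w\,\partial_iV_{b'})\le C\lambda H^2$ for every $i$.
\end{lemma}

\begin{proof}
Let $H=2^{-j}$. We have $\|u-P_{\le j}u\|_1\le CH^2\|u\|_{B^2_1}$ and $\|\nabla^2P_{\le j}u\|_1\le C\lambda\|u\|_{B^2_1}$. Applying the Poincar\'e inequality twice on each $R^*$ gives $\sum_{R\in\cD_H}\osc_R(u)\le C\lambda H^2\|u\|_{B^2_1}$.

Since $\|\rho_b\|_{B^2_\infty}\le C$, Lemma \ref{lem:occ} and \eqref{eq:prod} give $\|w\|_{B^2_1}\le C\pi$. For the second claim, let $u=v\nabla V_{b'}$. By Proposition \ref{prop:key} with $S=0$,
\[
u=\Theta-2\nabla\Delta^{-1}(b'\cdot u),\qquad\|\Theta\|_{B^2_1}\le C.
\]
From $\|u\|_1\le C$ we first obtain $\|u\|_{B^1_1}\le C$. Then $\|b'\cdot u\|_{B^1_1}\le C$ by \eqref{eq:prod}, and so $\|u\|_{B^2_1}\le C$. Multiplication by $\rho_b$ completes the proof.
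\end{proof}

Let $w_k$ be the occupation density of $[0,\tau_{b_k}]$ under $\P_b^{x_k}$, and let $\Omega_k:=1+\sum_{l\le k}w_l$. The next two propositions are proved in Appendix \ref{app}. The first shows that the error of a plausible drift is small when weighted by $\Omega_k$.

\begin{proposition}\label{prop:conf}
For large $K$, the following holds with probability at least $1-1/K$. For every $k\le K$, the true drift $b$ is plausible in episode $k$, and every component $\delta_k$ of $\Pi(b_k-b)$ satisfies
\begin{align}
\Big|\int q\,\delta_k\Omega_k\Big|&\le C\lambda^3\ep\big(H^{-2}\Omega_k(R^*)+n_K(R^*)+K|R|\big)&&\text{for all }R\text{ and }q\in\cQ_R,\label{eq:I}\\
\int_Q\soft(\delta_k)^2\,\Omega_k&\le C\lambda^2&&\text{for all }Q.\label{eq:II}
\end{align}
\end{proposition}

The second is deterministic. It transfers these bounds from the accumulated weight $\Omega_k$ to the weight of the current episode.

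\begin{proposition}\label{prop:sum}
For $k\le K$, let $w_k\ge0$ and $\phi_k$ be functions with $\|w_k\|_1\le C$, $|\phi_k|\le Cw_k$ and
\[
\sum_{R\in\cD_H}\big(\osc_R(w_k)+\osc_R(\phi_k)\big)\le C\lambda H^2\qquad\text{for all }H.
\]
Suppose that $\1_Q\delta_k\in\cP_Q$ for all $Q$ and that \eqref{eq:I} and \eqref{eq:II} hold. Then, for large $K$,
\[
\sum_{k=1}^K\Big|\int\phi_k\delta_k\Big|\le C\lambda^6K\ep.
\]
\end{proposition}

\begin{theorem}\label{thm:cumupper}
Let $d\ge1$ and $s\ge1$. For large $K$, all $b\in\Sigma$, all $(f,g)\in\cG$ and arbitrary initial states, the optimistic strategy satisfies
\[
\mathcal R_K\le C(\log K)^6\Big(\sqrt K\vee K^{\frac{s+d}{2s+d+2}}\Big).
\]
\end{theorem}

\begin{proof}
The regret of one episode is at most $C$, so the complement of the event in Proposition \ref{prop:conf} contributes at most $C$. On that event, $V_b(x_k)\le V_{b_k}(x_k)$. Proposition \ref{prop:key}(a) then gives
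\[
V_b(x_k)-J_b(x_k,\tau_k)\le\sum_{i=1}^d\int\phi_k^i\,(b_k-b)^i,\qquad\phi_k^i:=w_k\,\partial_iV_{b_k}.
\]
The function $(b_k-b)^i-\Pi(b_k-b)^i$ is bounded by $2\beta$ and orthogonal to the affine functions on each cell. By Lemma \ref{lem:osc}, its integral against $\phi_k^i$ is at most $C\beta\lambda h^2\le C\lambda\ep$. The remaining terms $\int\phi_k^i\,\Pi(b_k-b)^i$ sum to at most $C\lambda^6K\ep$, by Lemma \ref{lem:osc} and Proposition \ref{prop:sum}.
\end{proof}

\subsection{Lower bound for the cumulative regret}

We use the hypotheses of Section \ref{sec:lower} with negative bumps and a small running cost. It then pays to leave an active plateau, while time spent in an inactive cube is wasted. The reduction to one testing problem per cube is of Assouad type, as for bandits with covariates \cite{RZ}.

\begin{theorem}\label{thm:cumlower}
Let $d\ge1$ and $s\ge0$, and let the initial states be independent and uniform on $\T$. For large $K$, there is a smooth pair $(f,g)\in\cG$ such that every strategy satisfies
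\[
\sup_{b\in\Sigma}\mathcal R_K\ge c\,\Big(\sqrt K\vee K^{\frac{s+d}{2s+d+2}}\Big).
\]
\end{theorem}

\begin{proof}
In this proof $h\le1/32$ is again a free dyadic parameter. Apply Lemma \ref{lem:hyp} with amplitude $-\alpha<0$ and $\kappa=c_1\alpha h^{-2}$, and suppose that
\begin{equation}\label{eq:cond2}
\alpha\le a_0h^{s+2},\qquad K\alpha^2h^{d-2}\le1,\qquad\bar n:=K(h/4)^d\ge4.
\end{equation}
The mean exit time from a cube $Q_i$ is at most $Ch^2$. We choose $c_1$ so small that $\kappa$ times this bound is at most $\alpha/2$.

By \eqref{eq:transfer}, any stopping time can be improved in two ways. First, one may stop at the latest when the process is outside all open active cubes. There $\Psi_\theta$ takes its maximal value $0$, so this gains at least $\kappa$ times the expected time spent in inactive cubes. Second, instead of stopping on an active plateau, one may wait until the process leaves the cube. This gains at least $\alpha/2$ times the probability of stopping on an active plateau before the end of the lifetime.

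Condition on the initial states. Let $n_i$ be the number of episodes starting in $z_i+[-\frac h8,\frac h8]^d$. Let $N_i\le n_i$ count those of them that are stopped on the plateau of $Q_i$ before the end of their lifetime. Let $t_i$ be the total time spent in $Q_i$ in all episodes. Averaging the two improvements, the conditional regret under $b_\theta$ is at least
\begin{equation}\label{eq:assouad}
\frac12\sum_i\Big((1-\theta_i)\,\kappa\,\E_\theta[t_i]+\theta_i\,\frac\alpha2\,\E_\theta[N_i]\Big).
\end{equation}
Apply Dynkin's formula to a cutoff that equals $1$ on $z_i+[-\frac h8,\frac h8]^d$ and is supported in the plateau. This gives
\begin{equation}\label{eq:count}
n_i\le\E_\theta[N_i]+Ch^{-2}\E_\theta[t_i].
\end{equation}

Let $\theta$ and $\theta'$ differ only in coordinate $i$, with $\theta_i=0$. By Girsanov's theorem, the Kullback--Leibler divergence of the law of the observations under $\theta$ from that under $\theta'$ is at most $C\alpha^2h^{-4}\E_\theta[t_i]$. Fix a small $c_2>0$.

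If $\E_\theta[t_i]\ge c_2h^2(n_i\wedge\bar n)$, then $\kappa\E_\theta[t_i]\ge c\alpha(n_i\wedge\bar n)$. Otherwise, \eqref{eq:count} gives $\E_\theta[N_i]\ge n_i/2$, and the divergence is at most $1/8$ by \eqref{eq:cond2}. Pinsker's inequality then gives $\E_{\theta'}[N_i]\ge n_i/4$. In both cases, the $i$-th terms of \eqref{eq:assouad} for $\theta$ and $\theta'$ sum to at least $c\alpha(n_i\wedge\bar n)$.

The variable $n_i$ is binomial with mean $\bar n$, so $\E[n_i\wedge\bar n]\ge\bar n-\sqrt{\bar n}\ge\bar n/2$. Averaging over uniform $\theta$ and over the initial states gives a regret of at least $c\alpha N\bar n\ge c\alpha K$. Condition \eqref{eq:cond2} holds for $h=1/32$ and $\alpha=cK^{-1/2}$. It also holds for $h\asymp K^{-1/(2s+d+2)}$ and $\alpha=ch^{s+2}$.
\end{proof}

\section{Concluding remarks}\label{sec:fin}

Both rates have a simple interpretation. A drift error of size $h^s$ on a cube of side $h$ affects the decision only during a time of order $h^2$, and so it costs $h^{s+2}$. Detecting all such errors takes a total observation time of order $h^{-2s-d}$. Under pure exploration this time is set equal to $T$. In the episodic problem each unit of it costs $h^s$, and the resulting loss $h^{-s-d}$ is balanced against $Kh^{s+2}$. These small-scale errors dominate the parametric ones for $d>4$ and $d>2$, respectively.

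We have assumed periodic coefficients, a unit diffusion matrix, continuous observations and Lipschitz payoffs. For $d=1$, our results therefore complement those of \cite{CDS}, which hold on the real line for continuous payoffs, and do not contain them. Both procedures involve an optimisation over $\Sigma$, and we make no claim about their computational cost.

\paragraph*{Future research}
We have not determined the exact power of the logarithm for the simple regret in $d=4$, or for the cumulative regret. The upper bound on the cumulative regret is proved only for $s\ge1$ and only for the discounted episodic criterion, whereas its lower bound holds for all $s\ge0$. It would also be of interest to find a multivariate form of the margin condition of \cite{CDS} and the rates it leads to.

\appendix
\section{Remaining proofs}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
(a) By \cite{Ar}, the transition density of \eqref{eq:sde} on $\R^d$ at time $1$ is bounded above and below by Gaussian kernels, with constants depending only on $d$ and $\|b\|_\infty$. Periodisation and invariance give the first assertion. The formula for $\rho_b$ follows from $\frac12\Delta\rho_b=\dv F_b$. The Calder\'on--Zygmund inequality then bounds $\|\nabla\rho_b\|_p$.

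The formula also gives $\|\rho_b\|_{B^{t+1}_\infty}\le C(1+\|F_b\|_{B^t_\infty})$ for $t\ge0$. Starting from $t=0$ and alternating this estimate with \eqref{eq:prod}, we reach $t=s$ in finitely many steps. Since $b$ is Lipschitz, the same argument shows that $\rho_b\in B^2_\infty$, though without a uniform bound if $s<1$. Hence $\rho_b$ is continuously differentiable.

(b) The reflection coupling \cite{LR} provides two solutions on $\R^d$, started at $x$ and $y$ and driven by Brownian motions of a common filtration. Their distance satisfies $\d Z_t=a_t\d t+2\d B_t$, with $|a_t|\le2L$ and a scalar Brownian motion $B$, until it is absorbed at $0$. By It\^o's formula, $1-\e^{-LZ_t}$ is a bounded supermartingale.

We have $|g(x')-g(y')|\le C(1-\e^{-L|x'-y'|})$ for all $x',y'$, and likewise for $f$. By the Markov property, both values may be computed with stopping times of the common filtration. Using the same time for both processes, optional stopping gives $|V_b(x)-V_b(y)|\le C|x-y|$. In the undiscounted case, the constant running payoffs cancel. Boundedness of $V_b$ is clear.

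In the undiscounted case, optimality gives $\E_{b'}^x[\tau_{b'}]\le2M/\Phi$. Thus $\P_{b'}^x(\tau_{b'}\le4M/\Phi)\ge1/2$ for all $x$. By Girsanov's theorem and the Cauchy--Schwarz inequality, the same event has $\P_b^x$-probability at least $c$. The Markov property then gives $\E_b^x[\tau_{b'}]\le C$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mgf}]
The formula for the mean follows from stationarity. Let $\|\cdot\|$ be the norm of $L^2(\rho_b)$, and let a bar denote the mean with respect to $\rho_b$. By Lemma \ref{lem:basic}(a), the Poincar\'e inequality $\frac12\|\nabla u\|^2\ge c_P\|u-\bar u\|^2$ holds with $c_P\ge c$. Let $A$ be Lipschitz with $\|A\|_\infty\le c_P/4$. For $\|u\|=1$,
\[
\int Au^2\rho_b-\tfrac12\|\nabla u\|^2\le\bar A+2\|A\|\,\|u-\bar u\|-\tfrac12c_P\|u-\bar u\|^2\le\bar A+C\|A\|^2.
\]
The function $u_t(x)=\E_b^x[\exp\int_0^tA(X_{t'})\d t']$ solves $\partial_tu=\cL_bu+Au$. Invariance of $\rho_b$ gives $\int u\,(\cL_bu)\rho_b=-\frac12\|\nabla u\|^2$. Hence $\frac{\d}{\d t}\log\|u_t\|\le\bar A+C\|A\|^2$, and
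\[
\E_b\Big[\exp\int_0^TA(X_t)\d t\Big]\le\|u_T\|\le\exp\big(T\bar A+CT\|A\|^2\big).
\]
Take $A=2\varphi\cdot b+2|\varphi|^2$. Then $\exp(2Y-\int_0^TA(X_t)\d t)$ is a stochastic exponential with mean $1$. The Cauchy--Schwarz inequality gives $\E_b[\e^Y]\le\exp(\frac12T\bar A+CT\|A\|^2)$, which implies the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conf}]
We fix a component and drop its index. Let $\eta$ be the corresponding component of $b-\Pi b$, and put
\[
\bar w_k(\varphi):=\sum_{l<k}\int\varphi w_l,\qquad\Gamma_k(R):=\ep\big(H^{-2}\bar w_k(R^*)+n_k(R^*)+K|R|\big).
\]
By \eqref{eq:balance}, $h^{-s}+H^2/\ep\le C\ep K|R|$. Since $\sqrt y\le\ep H^{-2}y+H^2/\ep$, this gives
\begin{equation}\label{eq:sqrt}
1+\sqrt{\bar w_k(R^*)}\le C\,\Gamma_k(R).
\end{equation}

\emph{Step 1: concentration.} Let $\mathcal F$ consist of all functions $\1_{R^*}$, $q\eta$, $qp$ and $\varphi^2$, where $q\in\cQ_R$, $p\in\cP_Q$, $\varphi\in\cS_Q$, and $R$ and $Q$ are arbitrary. This class is uniformly bounded and has a $K^{-2}$-net with at most $K^C$ elements. Let $t_0=3\lambda/r$. We claim that, with probability at least $1-1/(dK)$, all lifetimes are at most $t_0$ and, for all $k\le K$,
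\begin{align}
|\ell_k(\varphi)-\bar w_k(\varphi)|&\le C\lambda\sqrt{\bar w_k(\varphi^2)}+C\lambda^2,&&\varphi\in\mathcal F,\label{eq:E1}\\
|Z_k(\varphi,b)-\ell_k(\varphi\eta)|&\le\vartheta\,\ell_k(\varphi^2)+C\lambda/\vartheta,&&\varphi\in\cQ_R^0\cup\cS_Q^0,\ \ \vartheta\in\{\tfrac14,\ep H^{-2}\}.\label{eq:E2}
\end{align}

Some lifetime exceeds $t_0$ with probability at most $K^{-2}$. Given the past, the occupation integral of $\varphi$ in episode $l$ has mean $\int\varphi w_l$. Truncating it at time $t_0$ changes this mean by at most $CK^{-3}$. The truncated integral is bounded by $Ct_0$, and its conditional second moment is at most $t_0\int\varphi^2w_l$.

Freedman's inequality \cite{Fr} states that a martingale $(M_k)$ started at $0$, with increments bounded by $B$, satisfies
\[
\P\big(\exists k:\ |M_k|\ge\sqrt{2yu}+Bu,\ \langle M\rangle_k\le y\big)\le2\e^{-u}.
\]
Take $u=C\lambda$ and a union bound over the net and over dyadic $y\in[1,CKt_0]$. This gives \eqref{eq:E1} on the net. It extends to $\mathcal F$ because $\ell_k$ and $\bar w_k$ have mass at most $CK\lambda$.

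The quantity $Z_k(\varphi,b)-\ell_k(\varphi\eta)$ is a Brownian integral with quadratic variation $\ell_k(\varphi^2)$. So \eqref{eq:E2} follows from the maximal inequality for its exponential supermartingales with parameters $\pm2\vartheta$ and a union bound. From now on we work on this event.

By \eqref{eq:E1}, $|\ell_k(R^*)-\bar w_k(R^*)|\le\frac12\bar w_k(R^*)+C\lambda^2$. Moreover, $K|R|H^2\ge ch^{-2s}$ grows like a power of $K$. For large $K$, the right-hand side of \eqref{eq:T1} therefore lies between $\frac12\lambda^3\Gamma_k(R)$ and $2\lambda^3\Gamma_k(R)$.

\emph{Step 2: the approximation bias.} We show that
\begin{equation}\label{eq:bias}
|\bar w_k(q\eta)|\le C\lambda\,\Gamma_k(R),\qquad q\in\cQ_R.
\end{equation}
Consider one episode, with initial state $x$, stopping time $\tau$ and occupation density $w$. Let $\sigma$ be the minimum of $\tau$ and the hitting time of the closure of $R$. The occupation density $\tilde w$ of $[\sigma,\tau]$ agrees with $w$ on $R$. Dynkin's formula for a cutoff equal to $1$ on $R$ and supported in $R^*$ shows that its weight satisfies
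\[
\pi\le\1_{R^*}(x)+CH^{-2}w(R^*).
\]
For a cell $Q\subseteq R$, let $q_Q$ be the first-order Taylor polynomial of $q$ at the centre of $Q$. On $Q$ we have $|q-q_Q|\le Ch^2H^{-2}$ and $|q_Q|\le C$. Let $a_Q$ attain $\osc_Q(\tilde w)$. As $m\ge2$, the function $\eta$ is orthogonal on $Q$ to $q_Qa_Q$. Hence
\[
\Big|\int_Qq\eta w\Big|=\Big|\int_Q\eta\big((q-q_Q)w+q_Q(\tilde w-a_Q)\big)\Big|\le C\beta\big(h^2H^{-2}w(Q)+\osc_Q(\tilde w)\big).
\]
By Lemma \ref{lem:osc}, the sum over $Q\subseteq R$ is at most $C\ep(H^{-2}w(R)+\lambda\pi)$. Summing over the episodes gives \eqref{eq:bias}.

\emph{Step 3: the true drift is plausible.} Since $|\eta|\le\beta$, \eqref{eq:E2} with $\vartheta=1/4$ gives \eqref{eq:T2} for $b'=b$ and large $K$. For \eqref{eq:T1}, use \eqref{eq:E2} with $\vartheta=\ep H^{-2}$, whose right-hand side is then at most $C\lambda\Gamma_k(R)$. By \eqref{eq:E1}, \eqref{eq:sqrt} and \eqref{eq:bias}, we also have $|\ell_k(q\eta)|\le C\lambda^2\Gamma_k(R)$. Thus $|Z_k(q,b)|\le C\lambda^2\Gamma_k(R)$, and \eqref{eq:T1} holds for large $K$.

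\emph{Step 4: the error bounds.} Both $b$ and $b_k$ are plausible, and $Z_k(\varphi,b)-Z_k(\varphi,b_k)=\ell_k(\varphi\delta_k)$. So $|\ell_k(\varphi\delta_k)|$ is at most twice the right-hand side of \eqref{eq:T1} or \eqref{eq:T2}, respectively. These bounds extend from the nets to $\cQ_R$ and $\cS_Q$ at the cost of an additive constant.

Take $\varphi=\1_Q\soft(\delta_k)$. Then $\varphi\delta_k=\varphi^2+2\beta|\varphi|$, and we obtain $\ell_k(\varphi^2)\le C\lambda^2$. By \eqref{eq:E1},
\begin{equation}\label{eq:IIa}
\bar w_k\big(\1_Q\soft(\delta_k)^2\big)\le C\lambda^2.
\end{equation}
Now let $q\in\cQ_R$, so that $|\ell_k(q\delta_k)|\le C\lambda^3\Gamma_k(R)$. We pass from $\ell_k$ to $\bar w_k$ cell by cell. Since $\delta_k^2\le2\soft(\delta_k)^2+8\beta^2$, \eqref{eq:E1} and \eqref{eq:IIa} give
\begin{align*}
|(\ell_k-\bar w_k)(\1_Qq\delta_k)|&\le C\lambda^2\big(1+h^s\sqrt{\bar w_k(Q)}\big)\le C\lambda^2\big(h^{-s}+h^{3s}\bar w_k(Q)\big)\\
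&\le C\lambda^2\ep\big(K|Q|+\bar w_k(Q)\big).
\end{align*}
The last step uses \eqref{eq:balance} and $3s\ge s+2$. Summing over $Q\subseteq R$ yields $|\bar w_k(q\delta_k)|\le C\lambda^3\Gamma_k(R)$.

Finally, $\Omega_k-\sum_{l<k}w_l=1+w_k$ has mass at most $C$, and $\ep K|R|\ge c$. This gives \eqref{eq:I} and \eqref{eq:II}. A union bound over the $d$ components completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sum}]
We approximate $\phi_k/\Omega_k$ on each cube by a quotient of affine functions and telescope over the scales. The index $k$ is suppressed where possible. Put
\[
\theta_R:=\frac{w(R^*)}{\Omega(R^*)},\qquad e_R:=\osc_R(\phi)+\theta_R\osc_R(\Omega).
\]
We have $\theta_R\le\log(\Omega_k(R^*)/\Omega_{k-1}(R^*))$, where $\Omega_0=1$, and $\osc_R(\Omega_k)\le\sum_{l\le K}\osc_R(w_l)$. Therefore
\begin{equation}\label{eq:sums}
\sum_k\theta_R\le C\lambda\quad\text{for each }R,\qquad\sum_k\sum_{R\in\cD_H}e_R\le C\lambda^2KH^2.
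\end{equation}

\emph{Step 1: local quotients.} Let $a_R$ and $\tilde a_R$ be affine functions attaining $\osc_R(\Omega)$ and $\osc_R(\phi)$. Call $R$ \emph{good} if $\osc_R(\Omega)\le c_0\Omega(R^*)$, for a small constant $c_0=c_0(d)$.

An affine function that is non-negative on $R^*$ and has mean $1$ there takes values in $[\frac23,\frac43]$ on $R$. By scaling and compactness, it follows that for all sufficiently small $c_0$ and every good $R$,
\begin{equation}\label{eq:harnack}
\frac12\,\frac{\Omega(R^*)}{|R^*|}\le a_R\le\frac32\,\frac{\Omega(R^*)}{|R^*|}\qquad\text{on }R.
\end{equation}
On $R$, define $u_R:=\tilde a_R/a_R$ if $R$ is good, and $u_R:=0$ otherwise. Then
\begin{equation}\label{eq:local}
\sup_R|u_R|\le C\theta_R,\qquad\int_R|\phi-u_R\Omega|\le Ce_R.
\end{equation}
For good $R$, the first bound follows from \eqref{eq:harnack} and $\int_{R^*}|\tilde a_R|\le2\int_{R^*}|\phi|\le Cw(R^*)$. The second follows from $\phi-u_R\Omega=(\phi-\tilde a_R)-u_R(\Omega-a_R)$. If $R$ is not good, then $\int_R|\phi|\le C\theta_R\Omega(R^*)\le C\theta_R\osc_R(\Omega)/c_0$.

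\emph{Step 2: telescoping.} For $H=1/4$, let $y_R=\1_Ru_R$. Otherwise let $y_R=\1_R(u_R-u_{R'})$, where $R'$ is the dyadic parent of $R$. Then
\begin{equation}\label{eq:tele}
\int\phi\delta=\sum_R\int y_R\,\delta\,\Omega+\sum_Q\int_Q(\phi-u_Q\Omega)\delta.
\end{equation}
By \eqref{eq:harnack}, $y_R$ equals $9\|y_R\|_\infty$ times an element of $\cQ_R$. For $H<1/4$, we claim that
\begin{equation}\label{eq:diff}
\|y_R\|_\infty\le C(\theta_R+\theta_{R'}),\qquad\|y_R\|_\infty\,\Omega(R^*)\le C(e_R+e_{R'}).
\end{equation}
The first bound is immediate from \eqref{eq:local}. For the second, we may assume that some $A\in\{R,R'\}$ is good, since otherwise $y_R=0$. Equivalence of norms on quadratic polynomials gives $\int|y_R|\ge c|R|\,\|y_R\|_\infty$. By \eqref{eq:harnack},
\[
\int|y_R|\,\Omega\ge\int|y_R|\,a_A-\|y_R\|_\infty\osc_A(\Omega)\ge(c'-c_0)\|y_R\|_\infty\,\Omega(A^*),
\]
where $c'>0$ depends only on $d$. Take $c_0\le c'/2$ and note that $R^*\subseteq A^*$. By \eqref{eq:local}, the left-hand side is at most $C(e_R+e_{R'})$. This proves \eqref{eq:diff}.

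Combining \eqref{eq:I} and \eqref{eq:diff} gives
\[
\Big|\int y_R\,\delta\,\Omega\Big|\le C\lambda^3\ep\Big(H^{-2}(e_R+e_{R'})+(\theta_R+\theta_{R'})\big(n_K(R^*)+K|R|\big)\Big).
\]
For $H=1/4$, the same bound holds with $e_R+e_{R'}$ replaced by $w(R^*)\le C$ and without $\theta_{R'}$. We have $\sum_{R\in\cD_H}(n_K(R^*)+K|R|)\le CK$. By \eqref{eq:sums}, each scale therefore contributes at most $C\lambda^5K\ep$ after summation over $k$. There are at most $C\lambda$ scales, so the first sum in \eqref{eq:tele} contributes at most $C\lambda^6K\ep$.

\emph{Step 3: the finest scale.} Let $A_k=\{|\delta_k|>\lambda\beta\}$. By \eqref{eq:local},
\begin{equation}\label{eq:fine}
\int_Q|\phi-u_Q\Omega|\,|\delta|\le C\lambda\beta\,e_Q+C\theta_Q\int_{Q\cap A_k}|\delta_k|\,\Omega_k+C\int_{Q\cap A_k}|\delta_k|\,w_k.
\end{equation}
By \eqref{eq:sums}, the first term sums over $k$ and $Q$ to at most $C\lambda^3K\ep$. On $A_k$, for $\lambda\ge4$, we have $\lambda\beta|\delta_k|\le\delta_k^2\le4\soft(\delta_k)^2$. By \eqref{eq:II} and \eqref{eq:sums}, the second term thus sums over $k$ to at most $C\lambda^2/\beta$.

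For the third term we use the elliptical potential argument (see \cite{APS}), restricted to the region where the error is large. A similar selection of data handles misspecification in \cite{ZHFG}. Fix $Q$. Let $\mathbf p$ be the vector formed by a basis of the polynomials of degree at most $m$ that is orthonormal for the uniform distribution on $Q$, so that $|\mathbf p|\le C$ on $Q$. Write $\delta_k=\xi_k^\top\mathbf p$ on $Q$, and put
\[
\nu_k:=\1_{Q\cap A_k}w_k,\qquad G_k:=\mathrm{Id}+\sum_{l\le k}\int\mathbf p\mathbf p^\top\nu_l,\qquad\mathsf m:=\sum_{k\le K}\int\nu_k,\qquad Y:=\sum_{k\le K}\int\delta_k^2\,\nu_k.
\]
Since $|\xi_k|\le C$ and $\delta_k^2\le2\soft(\delta_k)^2+8\beta^2$, \eqref{eq:II} gives $\xi_k^\top G_k\xi_k\le C(\lambda^2+\beta^2\mathsf m)$. By the Cauchy--Schwarz inequality,
\[
\int\delta_k^2\,\nu_k\le\xi_k^\top G_k\xi_k\,\operatorname{tr}\big(G_k^{-1}(G_k-G_{k-1})\big)\le\xi_k^\top G_k\xi_k\,\log\frac{\det G_k}{\det G_{k-1}}.
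\]
As $\log\det G_K\le C\lambda$, we obtain $Y\le C\lambda(\lambda^2+\beta^2\mathsf m)$. The definition of $A_k$ gives $\beta^2\mathsf m\le Y/\lambda^2$. For large $K$, it follows that $Y\le C\lambda^3$. Hence the third term in \eqref{eq:fine} sums over $k$ to at most $CY/(\lambda\beta)\le C\lambda^2/\beta$.

There are $h^{-d}$ cells. By \eqref{eq:balance}, the second and third terms in \eqref{eq:fine} therefore contribute at most $C\lambda^2h^{-s-d}\le C\lambda^2K\ep$ in total. This completes the proof.
\end{proof}

\end{document}
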